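\documentclass[reqno,11pt]{article}
\usepackage{a4wide,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CD}{{\sf CD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\prob}[1]{\mathscr P(#1)}
\newcommand{\gopt}{{\rm OptGeo}}
\newcommand{\ent}{\mathrm{Ent}}

\title{A short proof that $\CD(K,N)$ is not a local condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rajala's theorem that a compact geodesic space can be
locally $\CD(0,4)$ and still violate a prescribed $\CD(K,N)$ condition, and that a
complete one can violate all of these conditions at once. As in his work, the
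spaces are subsets of $\R^2$ with the $l^\infty$-norm and the Lebesgue measure. The
proof uses one explicit family of parabolas and needs no optimal maps,
approximation or gluing. It also improves the local condition to $\CD(0,3)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Lott and Villani \cite{LV} and
Sturm \cite{S1,S2} expresses a lower Ricci curvature bound through the convexity
of an entropy along geodesics of probability measures. Ricci curvature is a local
quantity, so one would like to check the condition on small balls only. When
geodesics do not branch this is possible: see Sturm \cite{S1} for $\CD(K,\infty)$,
Villani \cite{V} for $\CD(0,N)$, and Bacher and Sturm \cite{BS} for the reduced
condition $\CD^*(K,N)$. Cavalletti and Milman \cite{CM} proved the same for
$\CD(K,N)$ in essentially non branching spaces of finite measure.

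Rajala \cite{R} discovered that some assumption on branching is necessary. His
space is a planar domain with a thin neck, equipped with the $l^\infty$-norm. The
neck rules out the global condition. Locally, on the other hand, the norm has
enough geodesics to carry mass around the non convex part of the boundary. We
prove his result in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $f(x)=\frac18(\sin^2x+e^{-x^2})$. For a non degenerate closed interval
$I\subset\R$ equip
\[
 X_I=\{(x,y)\in\R^2\,:\,x\in I,\ |y|\le f(x)\}
\]
with the $l^\infty$-distance and the Lebesgue measure.
\begin{enumerate}
\item[(i)] The space $X_I$ is complete and geodesic, and it satisfies $\CD(0,3)$,
hence $\CD(0,4)$, locally.
\item[(ii)] For every $K\in\R$ and $N\in[1,\infty]$ there is an integer $n$ such
that $X_I$ satisfies neither $\CD(K,N)$ nor $\CD^*(K,N)$ when
$I\supset[n\pi-2,n\pi+2]$.
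\end{enumerate}
Thus $I=[n\pi-2,n\pi+2]$ gives a compact example for the given $K$ and $N$, and
$I=\R$ gives one example for all $K$ and $N$.
\end{theorem}

The substance of the theorem is (i). In suitably translated coordinates we move
mass from $(x_0,y_0)$ to $(x_1,y_1)$ along the curve given by $x_t=(1-t)x_0+tx_1$ and
\begin{equation}\label{eq:curve}
 y_t=\max\Big\{(1-t)y_0+ty_1,\ \big((1-t)\sqrt{y_0}+t\sqrt{y_1}\big)^2+t(1-t)(x_1-x_0)^2\Big\}.
\end{equation}
The second term lifts nearly horizontal segments over the boundary. The first one
takes over for steeper segments, and this keeps the curve a geodesic. Both terms
spread mass vertically well enough for $\CD(0,3)$, and the inequality expressing
this passes to the maximum. So the transition between the two regimes requires no
analysis.

Several ingredients come from \cite{R}, to whose arXiv version our comparisons
refer. They are the neck, the distinction between horizontal, vertical and
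diagonal transport, the triangular Jacobians, and the square root mean with a
quadratic lift, which is applied there at $t=\frac12$ to the height above the
boundary. The selection of a plan by repeated minimization is also used there, and
is due to earlier work on the Monge problem such as \cite{AKP,CDP}. Magnabosco
\cite{M1,M2} adapted Rajala's method to weighted domains bounded by graphs, with
separate midpoint rules for three ranges of slopes. Deducing convexity of the
entropy from injectivity and concavity of Jacobians is the method of McCann
\cite{Mc}.

The proofs in \cite{R,M1,M2} rest on the existence of an optimal map and on its
differentiability properties. They treat midpoints of absolutely continuous
measures and then pass to limits. Apart from the maximum in \eqref{eq:curve}, our
main simplification is to do without these steps. We cut an optimal plan into
countably many couplings of the type introduced by Knothe \cite{K} and Rosenblatt
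\cite{Ro}, and for each of them convexity is H\"older's inequality. Overlap of the
pieces at times $0$ and $1$ only helps, so we never need to know that the plan is
a map. Overlap at the other times is excluded by an argument about two pairs of
points. All times and all measures, singular or not, are handled together, and the
$\CD$ property of normed spaces is not used.

\section{Preliminaries}

We write $\|\cdot\|$ for the $l^\infty$-norm on $\R^2$, $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\LL_n$
for the Lebesgue measure.

\subsection{Optimal transport}

Let $(X,\sfd)$ be a complete separable metric space and $\prob X$ the set of its
Borel probability measures. A plan between $\mu_0,\mu_1\in\prob X$ is a measure
$\gamma\in\prob{X\times X}$ with these marginals. It is optimal if it minimizes
$\int\sfd^2\,\d\gamma$, and the minimum is $W_2^2(\mu_0,\mu_1)$. By
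$\gopt(\mu_0,\mu_1)$ we denote the probability measures $\Pi$ on constant speed
geodesics $\omega\colon[0,1]\to X$ under which the law of $(\omega_0,\omega_1)$ is
an optimal plan. The law of $\omega_t$ is then denoted by $\mu_t$.

We use two textbook facts, both for compact $X$.
\begin{enumerate}
\item[(A)] There are continuous functions $\varphi,\psi$ with
$\varphi(z_0)+\psi(z_1)\le\sfd^2(z_0,z_1)$ on $X\times X$ such that a plan between
$\mu_0$ and $\mu_1$ is optimal if and only if it is concentrated on the set where
equality holds \cite[Theorem 5.10]{V}.
\item[(B)] Let $c\colon X\times X\to[0,\infty]$ be lower semicontinuous, with
$\int c\,\d\gamma<\infty$ for some plan. Then a plan minimizing this integral
exists, and it is concentrated on a Borel set any two elements of which satisfy
$c(z_0,z_1)+c(\bar z_0,\bar z_1)\le c(z_0,\bar z_1)+c(\bar z_0,z_1)$
\cite[Section 6.1, Theorem 6.1.4]{AGS}.
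\end{enumerate}

\subsection{Curvature-dimension conditions}

Let $\mm$ be a reference measure on $X$ that has full support and is finite on
bounded sets. For $1<N<\infty$ and a finite measure $\mu=\rho\mm+\mu^s$ with
bounded support, where $\mu^s\perp\mm$, put
\[
 \ent_N(\mu)=-\int\rho^{1-\frac1N}\,\d\mm .
\]
This functional is homogeneous of degree $1-\frac1N$. Since $s\mapsto s^{1-1/N}$
is subadditive, countable sums satisfy
\begin{equation}\label{eq:sum}
 \sum_k\ent_N(\mu^k)\le\ent_N\Big(\sum_k\mu^k\Big),
 \quad\text{with equality if the $\mu^k$ are mutually singular.}
\end{equation}

The condition $\CD(0,N)$ asks that for all $\mu_0,\mu_1\in\prob X$ with bounded
supports some $\Pi\in\gopt(\mu_0,\mu_1)$ satisfies
\begin{equation}\label{eq:CD0}
 \ent_{N'}(\mu_t)\le(1-t)\ent_{N'}(\mu_0)+t\,\ent_{N'}(\mu_1)
\end{equation}
for all $t\in[0,1]$ and $N'\ge N$. It holds locally if each point has a
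neighbourhood such that this is true for all $\mu_0,\mu_1$ supported in it.

In $\CD(K,N)$ and $\CD^*(K,N)$, for $\mu_i=\rho_i\mm$, the right-hand side of
\eqref{eq:CD0} is replaced by
\begin{equation}\label{eq:CDK}
 -\int\Big(\kappa_{1-t}\big(\sfd(\omega_0,\omega_1)\big)\rho_0(\omega_0)^{-\frac1{N'}}
 +\kappa_{t}\big(\sfd(\omega_0,\omega_1)\big)\rho_1(\omega_1)^{-\frac1{N'}}\Big)\d\Pi(\omega),
\end{equation}
where $\kappa_t$ is the coefficient $\tau^{(t)}_{K,N'}$ of \cite{S2} or
$\sigma^{(t)}_{K,N'}$ of \cite{BS}, respectively. We only need to know that
$\kappa_{1/2}(2)$ lies in $(0,\infty]$ and does not depend on the space. For
$N=\infty$ both conditions ask instead for
\[
 \ent_\infty(\mu_t)\le(1-t)\ent_\infty(\mu_0)+t\,\ent_\infty(\mu_1)
 -\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1),
\]
where $\ent_\infty(\rho\mm)=\int\rho\log\rho\,\d\mm$, and $\ent_\infty(\mu)=\infty$
if $\mu\not\ll\mm$.

From now on entropies are taken with respect to $\LL_2$. For measures on $X_I$
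this is the same as using the restriction of $\LL_2$ to $X_I$.

\subsection{Triangular maps and their Jacobians}

The two lemmas here are standard facts about the Knothe--Rosenblatt construction.
We include the proofs because we allow singular measures. Fix orthonormal
coordinates $(u,v)$ on $\R^2$. A bounded Borel map $\Phi\colon(0,1)^2\to\R^2$ is
\emph{triangular} if $\Phi(a,b)=(u(a),v(a,b))$ with $u$ non decreasing and $v$ non
decreasing in $b$. Its Jacobian $J=u'\,\partial_bv$ exists almost everywhere.

\begin{lemma}\label{lma:jac}
If $\Phi$ is triangular, then
$\ent_N(\Phi_\sharp\LL_2)=-\int_{(0,1)^2}J^{1/N}\,\d\LL_2$ for $1<N<\infty$.
\end{lemma}

\begin{proof}
By the one-dimensional area formula, $\LL_1(F(A))=\int_AF'$ whenever $F$ is non
decreasing and differentiable at each point of the Borel set $A$. Apply this to
$v(a,\cdot)$ and then to $u$, which takes only countably many values more than
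once. Fubini's theorem gives $\LL_2(\Phi(A))=\int_AJ\,\d\LL_2$ for each Borel set
$A$ on which $J$ exists. So the mass in $\{J=0\}$ is sent to a null set. On
$\{J>0\}$ the map $\Phi$ is injective, because a monotone function does not repeat
a value taken with positive derivative. Hence the mass in $\{J>0\}$ is sent to an
absolutely continuous measure, whose density satisfies $\rho\circ\Phi=1/J$ there.
Therefore $\int\rho^{1-1/N}=\int_{\{J>0\}}(\rho\circ\Phi)^{-1/N}=\int J^{1/N}$.
\end{proof}

Call a subset of $\R^2\times\R^2$ \emph{ordered} in the coordinates $(u,v)$ if any
two of its elements $(z_0,z_1)$ and $(\bar z_0,\bar z_1)$ satisfy
\begin{align}
 (u_0-\bar u_0)(u_1-\bar u_1)&\ge0,\label{eq:ord1}\\
 (v_0-\bar v_0)(v_1-\bar v_1)&\ge0\qquad\text{if }u_0=\bar u_0\text{ and }u_1=\bar u_1.\label{eq:ord2}
\end{align}

\begin{lemma}\label{lma:knothe}
Let $R$ be a compact rectangle with sides parallel to the $u$- and $v$-axes. If
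$\gamma\in\prob{R\times R}$ is concentrated on an ordered Borel set, then
$\gamma=(\Phi_0,\Phi_1)_\sharp\LL_2$ for two triangular maps $\Phi_0,\Phi_1$ with
values in $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:ord1}, for any $s_0,s_1\in\R$ one of the sets
$\{u_0\le s_0,\,u_1>s_1\}$ and $\{u_0>s_0,\,u_1\le s_1\}$ is $\gamma$-null. The
joint distribution function of $(u_0,u_1)$ is thus the minimum of the two marginal
ones. This means that the law of $(u_0,u_1)$ is the image of $\LL_1$ on $(0,1)$
under the pair of quantile functions $(u_0(a),u_1(a))$. By \eqref{eq:ord2} the same
argument applies, for almost every $a$, to the conditional law of $(v_0,v_1)$ given
$(u_0,u_1)=(u_0(a),u_1(a))$. Its quantile functions $v_0(a,b)$ and $v_1(a,b)$ are
Borel in $(a,b)$, and we take $\Phi_i(a,b)=(u_i(a),v_i(a,b))$.
\end{proof}

\section{Details of the proof}

We first describe the neighbourhoods, the plan and the geodesics. Then we prove
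the entropy inequality, and finally we look at the necks. For part (i) we use only
that $f$ is a positive $C^2$ function with $|f'|\le\frac14$ and $|f''|\le1$.

\subsection{The local domain}\label{sec:domain}

The space $X=X_I$ is closed in $\R^2$, hence complete. If $(x(t),y(t))$,
$t\in[0,1]$, is the segment between $z_0,z_1\in X$, then
\[
 t\mapsto\big(x(t),\ \max\{-f(x(t)),\min\{y(t),f(x(t))\}\}\big)
\]
joins $z_0$ to $z_1$ in $X$ and is $\|z_0-z_1\|$-Lipschitz. So $X$ is geodesic.

Fix $z_*=(x_*,y_*)\in X$, where by symmetry we may take $y_*\le0$. Let
\[
 U=\{(x,y)\,:\,|x-x_*|+|y-y_*|\le r\},\qquad E=X\cap U .
\]
As $2\|(x,y)\|=|x+y|+|x-y|$, both $x+y$ and $x-y$ are monotone along every
geodesic of $(\R^2,\|\cdot\|)$. Hence geodesics with endpoints in $U$ stay in $U$.
Choose $0<r\le\frac1{80}$ so small that $U$ misses the graph of $f$, and also the
graph of $-f$ unless $z_*$ lies on it. Now translate the plane so that
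$z_*=(0,\frac1{20})$. Then
\[
 U\subset Q:=[-\tfrac14,\tfrac14]\times[0,\tfrac1{16}].
\]
The set $E$ is cut out of $U$ by restricting $x$ to an interval and, if $z_*$ lies
on the lower graph, by an inequality $y\ge S(x)$. Here $S(0)=\frac1{20}$,
$|S'|\le\frac14$ and $|S''|\le1$. On $[-r,r]$ we therefore have $S\ge\frac1{32}$ and
\begin{equation}\label{eq:S}
 \big((\sqrt S)'\big)^2=\frac{(S')^2}{4S}\le\frac12 .
\end{equation}

\subsection{Selecting an optimal plan}

\begin{lemma}\label{lma:plan}
Between any $\mu_0,\mu_1\in\prob Q$ there is an optimal plan $\gamma$ concentrated
on a Borel set $\Gamma\subset Q\times Q$ such that all
$(z_0,z_1),(\bar z_0,\bar z_1)\in\Gamma$ satisfy
\begin{gather}
 \|z_0-z_1\|^2+\|\bar z_0-\bar z_1\|^2\le\|z_0-\bar z_1\|^2+\|\bar z_0-z_1\|^2,\label{eq:mon1}\\
 \langle z_0-\bar z_0,z_1-\bar z_1\rangle\ge0\qquad\text{if equality holds in \eqref{eq:mon1}.}\label{eq:mon2}
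\end{gather}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closed set where equality holds in (A). Apply (B) to the cost
that equals $|z_0-z_1|^2$ on $\Sigma$ and $\infty$ elsewhere. This gives a plan
$\gamma$ and a set $\Gamma$, which we may take inside $\Sigma$. By (A) the plan is
optimal. The left-hand side of \eqref{eq:mon1} equals
$\varphi(z_0)+\psi(\bar z_1)+\varphi(\bar z_0)+\psi(z_1)$. So \eqref{eq:mon1} holds,
with equality only if $(z_0,\bar z_1),(\bar z_0,z_1)\in\Sigma$. In that case the
inequality in (B) expands to \eqref{eq:mon2}.
\end{proof}

\subsection{Defining the geodesics}

For $t\in[0,1]$ and $s_0,s_1\ge0$ write
\begin{align*}
 L_t(s_0,s_1)&=(1-t)s_0+ts_1,\\
 P_t(s_0,s_1)&=\big((1-t)\sqrt{s_0}+t\sqrt{s_1}\big)^2
 =L_t(s_0,s_1)-t(1-t)(\sqrt{s_1}-\sqrt{s_0})^2 .
\end{align*}
For $z_i=(x_i,y_i)\in Q$ let $M_t(z_0,z_1)=(x_t,y_t)$ be the curve
\eqref{eq:curve}. Equivalently,
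\[
 y_t=L_t(y_0,y_1)+t(1-t)\beta,\qquad
 \beta=\max\big\{0,\ (x_1-x_0)^2-(\sqrt{y_1}-\sqrt{y_0})^2\big\}.
\]
The curve is a segment if $\beta=0$ and an arc of a parabola otherwise.

\begin{lemma}\label{lma:curves}
The maps $M_t$ have the following properties.
\begin{enumerate}
\item[(a)] The curve $t\mapsto M_t(z_0,z_1)$ is a geodesic of $(\R^2,\|\cdot\|)$.
If $\beta>0$, then $|\dot y_t|<|x_1-x_0|$ for all $t$, and in particular
$|y_1-y_0|<|x_1-x_0|$.
\item[(b)] If $x_0,x_1$ are kept fixed and $y_0,y_1$ increase by $h_0,h_1\ge0$,
then $y_t$ increases by at least $P_t(h_0,h_1)$. The same is true for linear
interpolation.
\item[(c)] $M_t(E\times E)\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Segments are geodesics, so let $\beta>0$ and put $d=|x_1-x_0|\le\frac12$. Then
$|\sqrt{y_1}-\sqrt{y_0}|<d$ and $\sqrt{y_0}+\sqrt{y_1}\le\frac12$, whence
$|y_1-y_0|<\frac d2$. Also $\beta\le d^2\le\frac d2$. Thus
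$|\dot y_t|\le|y_1-y_0|+\beta<d$, and the curve has constant speed
$d=\|z_1-z_0\|$.

(b) The quantity $L_t(y_0,y_1)$ increases by $L_t(h_0,h_1)\ge P_t(h_0,h_1)$. The
quantity $P_t(y_0,y_1)$ increases by at least $P_t(h_0,h_1)$, as one sees by
expanding the square and using the Cauchy--Schwarz inequality
$\sqrt{(y_0+h_0)(y_1+h_1)}\ge\sqrt{y_0y_1}+\sqrt{h_0h_1}$. So both terms in
\eqref{eq:curve} increase by at least $P_t(h_0,h_1)$, and so does their maximum.

(c) By (a) the curve stays in $U$, and $x_t$ lies between $x_0$ and $x_1$. It
remains to check $y_t\ge S(x_t)$ when that constraint is present. With
$S_i=S(x_i)\le y_i$,
\[
 y_t\ge P_t(S_0,S_1)+t(1-t)(x_1-x_0)^2
 \ge L_t(S_0,S_1)+\tfrac12t(1-t)(x_1-x_0)^2\ge S(x_t).
\]
The second inequality follows from \eqref{eq:S} and the third from the convexity
of $S(x)+\frac12x^2$.
\end{proof}

\subsection{Verifying the local $\CD(0,3)$ condition}

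Fix $\mu_0,\mu_1\in\prob Q$ and take $\gamma$ and $\Gamma$ from Lemma
\ref{lma:plan}.

\begin{lemma}\label{lma:inj}
For $0<t<1$ the map $M_t$ is injective on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $(z_0,z_1),(\bar z_0,\bar z_1)\in\Gamma$ have the same image, and put
$d=\|z_0-z_1\|$ and $\bar d=\|\bar z_0-\bar z_1\|$. Passing through the common
point gives
\[
 \|z_0-\bar z_1\|\le td+(1-t)\bar d,\qquad\|\bar z_0-z_1\|\le t\bar d+(1-t)d .
\]
The squares of the right-hand sides add up to $d^2+\bar d^2-2t(1-t)(d-\bar d)^2$.
Hence \eqref{eq:mon1} is an equality, $\|z_0-\bar z_1\|=d=\bar d$, and
\eqref{eq:mon2} applies.

If both curves are segments, then $(1-t)(z_0-\bar z_0)=-t(z_1-\bar z_1)$, and by
\eqref{eq:mon2} both sides vanish.

Otherwise we may assume that $\beta>0$ for $(z_0,z_1)$. Lemma \ref{lma:curves}(a)
gives $|y_t-y_0|<td$, and so $|\bar y_1-y_0|<d$. The distance $\|z_0-\bar z_1\|=d$
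must then be attained horizontally:
\[
 d=|\bar x_1-x_0|=|t(x_1-x_0)+(1-t)(\bar x_1-\bar x_0)| .
\]
Both $x_1-x_0$ and $\bar x_1-\bar x_0$ lie in $[-d,d]$, so they are equal. Since
$x_t=\bar x_t$, we get $x_0=\bar x_0$ and $x_1=\bar x_1$. Now \eqref{eq:mon2} says
that $y_0-\bar y_0$ and $y_1-\bar y_1$ do not have opposite signs. As
$y_t=\bar y_t$, both vanish by Lemma \ref{lma:curves}(b).
\end{proof}

\begin{lemma}\label{lma:pieces}
The set $\Gamma$ is a countable disjoint union of Borel sets $\Gamma_k$, each of
which is ordered in some orthonormal coordinates. For each $k$, either these
coordinates are $(x,y)$, or $\beta=0$ on $\Gamma_k$.
\end{lemma}

\begin{proof}
The open set $\{|x_1-x_0|>|y_1-y_0|\}$ is a countable union of products
$B_0\times B_1$ of open discs. On such a product the cost is $(x_1-x_0)^2$, and
exchanging the endpoints of two pairs does not lead out of it. So for two pairs in
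$\Gamma\cap(B_0\times B_1)$ inequality \eqref{eq:mon1} is \eqref{eq:ord1} with
$(u,v)=(x,y)$. If $x_0=\bar x_0$ and $x_1=\bar x_1$, it is an equality, and
\eqref{eq:mon2} gives \eqref{eq:ord2}.

All remaining pairs have $\beta=0$ by Lemma \ref{lma:curves}(a). The set
$\{|x_1-x_0|<|y_1-y_0|\}$ is treated as above with $(u,v)=(y,x)$. On each of the
two sets $\{x_1-x_0=\pm(y_1-y_0)\}$ take the $v$-axis along the corresponding
diagonal. Then $u_0=u_1$ for every pair, which gives \eqref{eq:ord1}. If
$u_0=\bar u_0$, all four points lie on one diagonal line. There the cost is
$\frac12(v_1-v_0)^2$, so \eqref{eq:mon1} gives \eqref{eq:ord2}.

We have covered $\Gamma$ by countably many suitable Borel sets. Passing to subsets
makes them disjoint.
\end{proof}

\begin{proposition}\label{prop:convex}
The measures $\mu_t=(M_t)_\sharp\gamma$ satisfy \eqref{eq:CD0} for all
$t\in[0,1]$ and $N'\ge3$.
\end{proposition}

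\begin{proof}
Put $\gamma^k=\gamma|_{\Gamma_k}$ and $\mu^k_t=(M_t)_\sharp\gamma^k$, and fix
$0<t<1$. We first prove \eqref{eq:CD0} for one nonzero piece $\gamma^k$. By
homogeneity we may suppose that it has mass one. Use the coordinates of Lemma
\ref{lma:pieces} and write $\gamma^k=(\Phi_0,\Phi_1)_\sharp\LL_2$ as in Lemma
\ref{lma:knothe}. If the coordinates are $(x,y)$, take $R=Q$ and set
$\Phi_t=M_t(\Phi_0,\Phi_1)$. Otherwise set $\Phi_t=(1-t)\Phi_0+t\Phi_1$. In both
cases $\mu_t^k=(\Phi_t)_\sharp\LL_2$.

By Lemma \ref{lma:curves}(b) the map $\Phi_t=(u_t,v_t)$ is triangular. As $P_t$ is
continuous and homogeneous of degree one, the same lemma applied to difference
quotients shows that, almost everywhere,
\[
 u_t'=L_t(u_0',u_1'),\qquad\partial_bv_t\ge P_t(\partial_bv_0,\partial_bv_1).
\]
By H\"older's inequality the Jacobians satisfy
\[
 J_t^{1/3}\ge\big((1-t)u_0'+tu_1'\big)^{1/3}
 \big((1-t)\sqrt{\partial_bv_0}+t\sqrt{\partial_bv_1}\big)^{2/3}
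 \ge(1-t)J_0^{1/3}+tJ_1^{1/3}.
\]
The function $s\mapsto s^{3/N'}$ is increasing and concave, so
$J_t^{1/N'}\ge(1-t)J_0^{1/N'}+tJ_1^{1/N'}$. Integrating and using Lemma
\ref{lma:jac} gives \eqref{eq:CD0} for the piece.

By Lemma \ref{lma:inj} the sets $M_t(\Gamma_k)$ are disjoint, and they are Borel,
being injective continuous images of Borel sets. So the measures $\mu_t^k$ are
mutually singular, and \eqref{eq:sum} yields
\begin{align*}
 \ent_{N'}(\mu_t)=\sum_k\ent_{N'}(\mu_t^k)
 &\le(1-t)\sum_k\ent_{N'}(\mu_0^k)+t\sum_k\ent_{N'}(\mu_1^k)\\
 &\le(1-t)\ent_{N'}(\mu_0)+t\,\ent_{N'}(\mu_1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We saw in Section \ref{sec:domain} that $X$ is complete and geodesic. Let
$\mu_0,\mu_1$ be supported in the neighbourhood $E$ of $z_*$. By Lemma
\ref{lma:curves}(a) and (c), the curves $t\mapsto M_t(z_0,z_1)$ with
$z_0,z_1\in E$ are geodesics contained in $E$. The image of $\gamma$ under the map
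sending $(z_0,z_1)$ to this curve thus belongs to $\gopt(\mu_0,\mu_1)$. By
Proposition \ref{prop:convex} it satisfies \eqref{eq:CD0} for all $N'\ge3$. In
fact, this shows that $E$ is itself a $\CD(0,3)$ space.
\end{proof}

\subsection{Failure of the global conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $I\supset[n\pi-2,n\pi+2]$. Since $\sin^21>\frac12$, for small $\delta>0$ the
rectangles
\[
 A_0=[n\pi-1-\delta,\,n\pi-1+\delta]\times[-\tfrac1{16},\tfrac1{16}],
 \qquad A_1=A_0+(2,0)
\]
lie in $X$. Let $\mu_0,\mu_1$ be the uniform probability measures on them. Every
plan between these measures satisfies
\[
 \int\|z_1-z_0\|^2\,\d\gamma\ge\Big(\int(x_1-x_0)\,\d\gamma\Big)^2=4,
\]
and the translation gives equality. Every optimal plan therefore has
$\|z_1-z_0\|=x_1-x_0=2$ almost everywhere. It follows that for every
$\Pi\in\gopt(\mu_0,\mu_1)$ the measure $\mu_{1/2}$ is concentrated on
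$B=\{(x,y)\in X\,:\,|x-n\pi|\le\delta\}$.

Suppose that $X$ satisfies $\CD(K,N)$ or $\CD^*(K,N)$. If $N<\infty$, take
$N'=N+1$. H\"older's inequality and \eqref{eq:CDK} give
\[
 \LL_2(B)^{1/N'}\ge-\ent_{N'}(\mu_{1/2})\ge2\kappa_{1/2}(2)\,\LL_2(A_0)^{1/N'} .
\]
If $N=\infty$, Jensen's inequality gives
\[
 \log\LL_2(B)\ge-\ent_\infty(\mu_{1/2})\ge\log\LL_2(A_0)+\tfrac K2 .
\]
In each case $\LL_2(B)/\LL_2(A_0)\ge c$ for a constant $c>0$ depending only on $K$
and $N$. As $\delta\to0$ this ratio tends to $16f(n\pi)=2e^{-n^2\pi^2}$. Any $n$
with $2e^{-n^2\pi^2}<c$ thus gives a contradiction.
\end{proof}

\end{document}
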